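# Short proofs of the Mazet–Mendes theorems on free boundary minimal hypersurfaces outside a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazet and Mendes proved that a free boundary minimal hypersurface outside the unit ball is rotationally symmetric if it is stable with parallel regular ends, or if it has a single regular end. We give shorter proofs of both theorems, for immersed hypersurfaces in every dimension. The first follows from one cutoff computation, with no positive Jacobi field, boundary Harnack inequality or Bôcher theorem. The second follows from a connectedness argument, with no ordering of reflected pieces and no corner lemma.

## 1. Introduction

Let $n\ge2$. Write points of $\mathbb R^{n+1}$ as $(X,z)\in\mathbb R^n\times\mathbb R$, and let $e=(0,1)$.

An *exterior free boundary minimal hypersurface* (exterior FBMH) is a smooth proper minimal immersion $x:\Sigma^n\to\mathbb R^{n+1}$ of an orientable manifold with compact boundary, such that

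- $|x|\ge1$, with equality exactly on $\partial\Sigma$;
- the outward unit conormal along $\partial\Sigma$ is $\nu=-x$.

It is *catenoidal* if its image is invariant under the isometries that fix some line pointwise.

Let $N$ be the unit normal and $A$ the second fundamental form. Put
$$Q(\varphi,\psi)=\int_\Sigma\big(\langle\nabla\varphi,\nabla\psi\rangle-|A|^2\varphi\psi\big)+\int_{\partial\Sigma}\varphi\psi,\qquad Q(\varphi)=Q(\varphi,\varphi).$$
The hypersurface is *stable* if $Q(\varphi)\ge0$ for all compactly supported smooth (equivalently, Lipschitz) functions $\varphi$.

A *regular end* in the sense of Schoen [Sc] is, after a rotation, a graph $z=f(X)$ of bounded gradient over the exterior of a ball, with a prescribed expansion. We use only the following part of that expansion:
$$f(X)=c_0+c_1G(|X|)+g(X),\qquad g=O(|X|^{1-n}),\qquad Dg=O(|X|^{-n}).\tag{1}$$
Here $G(r)=\log r$ if $n=2$, and $G(r)=r^{2-n}$ if $n>2$. The bound on $Dg$ is a standard consequence of the other conditions, recalled in Section 2. Regular ends are *parallel* if one rotation puts all of them in this form.

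**Theorem 1** (Mazet–Mendes [MM]). *A stable exterior FBMH with parallel embedded regular ends is catenoidal.*

**Theorem 2** (Mazet–Mendes [MM]). *An exterior FBMH with exactly one end, which is regular, is catenoidal.*

### Previous proofs

The proof of Theorem 1 in [MM] has four stages:

1. a Harnack inequality up to the boundary for the Robin condition;
2. the construction of a positive Jacobi field, following Fischer-Colbrie and Schoen [FS];
3. a Bôcher-type expansion of positive Jacobi fields on a regular end, which is the main technical step;
4. a comparison of the positive field with the Jacobi fields of rotations.

The proof of Theorem 2 in [MM] uses the reflection method of Alexandrov [Al] and Schoen [Sc], with rotating hyperplanes. After a flux computation, it shows that a reflected piece stays above $\Sigma$. This requires excluding four kinds of first contact, one of them by Serrin's corner lemma [Se]. As reported in [K1], Park and Pyo [PP] had treated embedded surfaces earlier, omitting a boundary case.

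I know of no other proof of either theorem in full. The recent papers [K1, K2] rely on [MM] for these results.

### What is new

The statements are those of [MM]. The contribution is the two proofs.

For **Theorem 1**, stages 1–3 disappear. We keep the rotational Jacobi field $u$ from [MM]. Since $u$ decays, stability forces $|u|$ to be a Jacobi field too. But $u$ has a zero on each end, so it vanishes identically. The passage from $u$ to $|u|$ is the classical argument that a first eigenfunction has a sign. Its noncompact form is familiar from the theory of null sequences; see [PT].

For **Theorem 2**, we still reflect in hyperplanes through the origin, but we ask only whether two distinct points of $\Sigma$ are mirror images. The set of non-vertical hyperplanes for which this happens is open and closed, and it omits the horizontal one. So it is empty. No notion of "above" is needed, and self-intersections need no separate treatment. The classical even extension for Neumann problems turns boundary points into interior points, which removes the corner lemma. The flux computation is also unnecessary.

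The two proofs are independent of each other and use no result of [MM].

## 2. Preliminaries

We use interior elliptic regularity, including the analyticity of minimal hypersurfaces. We also use Hopf's maximum principle and boundary lemma in the following form [GT, §3.2].

**(H)** *Let $w\ge0$ be a $C^2$ solution of a uniformly elliptic equation $a^{ij}w_{ij}+b^iw_i+cw=0$ with bounded coefficients on a connected open set $\Omega$. If $w\not\equiv0$, then $w>0$ in $\Omega$. In that case, if $w$ is $C^1$ up to a smooth boundary point and vanishes there, its outward normal derivative there is negative.*

The coefficients need not be continuous, and $c$ may have either sign.

**The bound on $Dg$.** Since $Df$ is bounded, interior estimates on balls of radius $|X|/2$ give $D^kf=O(|X|^{2-n-k}\log|X|)$ for $k=1,2$. The minimal surface equation then gives
$$\Delta g=\Delta f=\frac{D^2f(Df,Df)}{1+|Df|^2}=O(|X|^{-n-1}).$$
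The gradient estimate for Poisson's equation yields $Dg=O(|X|^{-n})$.

**Components.** On a compact component of $\Sigma$, the function $|x|^2$ would have an interior maximum, contradicting $\Delta|x|^2=2n$. So every component has an end.

**Rotations.** For a skew-symmetric $n\times n$ matrix $M$, let
$$K(X,z)=(MX,0),\qquad u=\langle Kx,N\rangle .$$
*To prove that $\Sigma$ is catenoidal, it suffices to show that $u\equiv0$ for every $M$.* Indeed, $Kx$ is then tangent to $\Sigma$. Since $Kx\perp x$, this field is tangent to $\partial\Sigma$ and preserves the proper function $|x|$, so it is complete. Thus $x(\Sigma)$ is invariant under $SO(n)$, and hence under $O(n)$, which has the same orbits.

## 3. Proof of Theorem 1

Choose coordinates in which all ends have the form (1), and fix $M$. We show that $u=0$ on each component, so we may assume that $\Sigma$ is connected. Outside a compact set, it is a finite union of graphs (1).

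Since $K$ is a Killing field tangent to the unit sphere,
$$\Delta u+|A|^2u=0\ \text{ on }\Sigma,\qquad \partial_\nu u+u=0\ \text{ on }\partial\Sigma.\tag{2}$$
To check the boundary condition, differentiate $\langle x,N\rangle=0$ along $\partial\Sigma$. This shows that $\nu=-x$ is a principal direction. Hence $D_\nu N\perp Kx$, and $\partial_\nu u=\langle K\nu,N\rangle=-u$.

On an end, since $MX\perp X$,
$$u=\pm\frac{\langle MX,Df\rangle}{\sqrt{1+|Df|^2}}=\pm\frac{\langle MX,Dg\rangle}{\sqrt{1+|Df|^2}}=O(|X|^{1-n}).$$
This formula also shows that **$u$ has an interior zero**, at any maximum point of $f$ on a large sphere $\{|X|=r\}$.

Let $\eta_R$ be a cutoff equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge2R$, with $|\nabla\eta_R|\le2/R$. By (2) and integration by parts, $Q(u,\eta_R^2u)=0$. Therefore
$$Q(\eta_R|u|)=Q(\eta_Ru)=\int_\Sigma u^2|\nabla\eta_R|^2=O(R^{2-2n}\cdot R^{-2}\cdot R^n)=O(R^{-n}).$$

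By stability, $Q$ satisfies the Cauchy–Schwarz inequality. So for $\varphi\in C_c^\infty(\Sigma\setminus\partial\Sigma)$ and $R$ large,
$$Q(|u|,\varphi)^2=Q(\eta_R|u|,\varphi)^2\le Q(\eta_R|u|)\,Q(\varphi)\longrightarrow0\qquad(R\to\infty).$$
Thus $|u|$ is a weak, hence smooth, solution of $\Delta|u|+|A|^2|u|=0$ in the interior of $\Sigma$. It is nonnegative and has a zero, so $u\equiv0$ by (H). $\qquad\blacksquare$

## 4. Proof of Theorem 2

### Comparing two sheets

A *sheet* is the embedded image of a small neighbourhood of a point in an exterior FBMH. Let two sheets pass through a point $P$. Choose a unit vector $a$ tangent to neither sheet at $P$. If $|P|=1$, choose it with $a\perp P$; this is possible because both tangent spaces contain the vector $P$.

Define coordinates $(\xi,s)\in a^\perp\times\mathbb R$ near $P$ by
$$\Phi(\xi,s)=\begin{cases}P+\xi+sa&\text{if }|P|>1,\\[1mm] e^t\,\dfrac{P+y+sa}{|P+y+sa|}&\text{if }|P|=1,\text{ where }\xi=y+tP,\ y\perp P.\end{cases}$$
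In both cases $d\Phi_0$ is the identity. So near $P$ the sheets are graphs $s=h_1(\xi)$ and $s=h_2(\xi)$ over a small ball $B\subset a^\perp$ centred at $0$, or over $B\cap\{t\ge0\}$ if $|P|=1$.

In the latter case the $t$-lines are radial, so the free boundary condition reads $\partial_th_i=0$ on $\{t=0\}$. We then extend $h_i$ evenly in $t$, obtaining $C^2$ functions on $B$.

In both cases put $w=h_1-h_2$ on $B$. Note that $w(0)=0$.

**Lemma.**

(a) *Either $w\equiv0$ or $w$ takes both signs.*

(b) *If $Dw(0)=0$, then $w$ has a zero in every open half-ball $B\cap\{\langle\xi,v\rangle>0\}$, where $0\ne v\in a^\perp$.*

*Proof.* Both $h_i$ solve the minimal surface equation in the chart $\Phi$, which is quasilinear and elliptic with smooth coefficients. Hence $w$ solves a linear equation as in (H). If $|P|=1$, we obtain this equation on $\{t\ge0\}$ and reflect it to $\{t<0\}$. Reflection preserves uniform ellipticity and boundedness of the coefficients.

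Now (a) follows from (H) on $B$. If $w$ had no zero in an open half-ball, then (H), applied there to $w$ or $-w$, would give $Dw(0)\ne0$. This proves (b). $\square$

When $|P|=1$, evenness lets us take the points supplied by the lemma in $\{t\ge0\}$. We always do so.

### Mirror pairs

Let $\Sigma$ have a single end, of the form (1). By Section 2, $\Sigma$ is connected. If $z$ is constant, then $u\equiv0$ for every $M$ and we are done. So assume that $z$ is not constant.

For a unit vector $v$, let $S_v$ be the reflection in $v^\perp$. A *$v$-pair* is a pair of distinct points $p,q\in\Sigma$ with $x(q)=S_vx(p)$. We allow $x(p)=x(q)$. Set
$$\mathbb S^n_+=\{v\in\mathbb S^n:\langle v,e\rangle>0\},\qquad U=\{v\in\mathbb S^n_+:\text{a $v$-pair exists}\}.$$
We show that $U$ is empty.

**Step 1: $e\notin U$.** By (1), $z$ has a limit in $[-\infty,\infty]$ along the end. After reflecting $\Sigma$, assume that this limit is nonnegative.

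If $z$ is not everywhere positive, it attains a minimum $m\le0$. Since $z$ is harmonic and nonconstant, (H) shows that this happens at a boundary point with $\partial_\nu z<0$. But there $\partial_\nu z=-z=-m\ge0$. Hence $z>0$ on $\Sigma$, and no $e$-pair exists.

**Step 2: for each $\delta>0$, all $v$-pairs with $\langle v,e\rangle\ge\delta$ lie in one compact set.** Choose $R$ so that $|Df|\le\delta/2$ on $\{|X|\ge R\}$. The two points of a $v$-pair have the same value of $|x|$. If this value is large, they lie on the end, over distinct points $X,X'$ of $\{|X|\ge R\}$.

Join $X$ to $X'$ by a segment, replacing any part inside $\{|X|<R\}$ by a shortest arc on $\{|X|=R\}$. This path has length at most $\frac\pi2|X-X'|$, so
$$|z(p)-z(q)|<\delta\,|x(p)-x(q)|.$$
This is impossible, because $x(p)-x(q)$ is parallel to $v$.

**Step 3: $U$ is closed in $\mathbb S^n_+$.** Let $v_j\to v\in\mathbb S^n_+$, and let $(p_j,q_j)$ be $v_j$-pairs. By Step 2 we may assume $p_j\to p$ and $q_j\to q$. Then $x(q)=S_vx(p)$, so we are done if $p\ne q$.

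Suppose $p=q$, and put $P=x(p)$. Then $S_vP=P$, so $v\perp P$. Since $x$ is an embedding near $p$, the chords $x(p_j)-x(q_j)$ are nonzero for large $j$. They are parallel to $v_j$, so $v$ is tangent to $\Sigma$ at $p$.

Use the chart $\Phi$ with $a=N(p)$. The sheet at $p$ is the graph of a function $h$ with $Dh(0)=0$. Since $v$ is orthogonal to $P$ and to $a$,
$$S_v\Phi(\xi,s)=\Phi(S_v\xi,s).$$
So the mirror image of the sheet is the graph of $h\circ S_v$. Part (b) of the lemma gives $\xi$ with $\langle\xi,v\rangle>0$ and $h(\xi)=h(S_v\xi)$. The points of the sheet over $\xi$ and $S_v\xi$ form a $v$-pair.

**Step 4: $U$ is open.** Let $v\in U$ and let $(p,q)$ be a $v$-pair. Choose small disjoint neighbourhoods $V_p,V_q\subset\Sigma$ of $p$ and $q$. Apply part (a) of the lemma to the sheets $x(V_q)$ and $S_vx(V_p)$ at $P=x(q)$.

First we exclude $w\equiv0$, by analytic continuation. Let $\Sigma^\circ$ be the interior of $\Sigma$. By properness, $x(\Sigma^\circ)$ is closed in $\{|x|>1\}$ and is locally a finite union of analytic hypersurfaces. If $w\equiv0$, the analytic map $S_v\circ x$ sends a nonempty open subset of the connected manifold $\Sigma^\circ$ into this set. It therefore sends all of $\Sigma^\circ$ into it. Every interior point with $\langle x,v\rangle\ne0$ then belongs to a $v$-pair. Since $v\ne e$ by Step 1, and $f=o(|X|)$, there are such points arbitrarily far out on the end. This contradicts Step 2.

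Hence $w(\xi_-)<0<w(\xi_+)$ for some $\xi_\pm$. For $v'$ near $v$, the sheet $S_{v'}x(V_p)$ is $C^1$-close to $S_vx(V_p)$, and its free boundary, if any, stays on the unit sphere. Over the segment $[\xi_-,\xi_+]$ it is therefore still a graph, of a function uniformly close to $h_2$. By the intermediate value theorem, it meets $x(V_q)$. Since $V_p\cap V_q=\varnothing$, this gives a $v'$-pair.

**Conclusion.** The hemisphere $\mathbb S^n_+$ is connected, so Steps 1, 3 and 4 give $U=\varnothing$.

If $|x(p)|=|x(q)|$ and $z(p)>z(q)$, then the unit vector in the direction of $x(p)-x(q)$ belongs to $U$. Hence $z$ is constant on each level set of $|x|$. It follows that $\nabla z$ and $\nabla|x|^2$ are everywhere linearly dependent. Equivalently, $e$, $x$ and $N$ are linearly dependent.

Off the vertical axis, this means that $N$ lies in the span of $e$ and $x$, both of which are orthogonal to $Kx$. On the axis, $Kx=0$. Thus $u\equiv0$ for every $M$, and $\Sigma$ is catenoidal. $\qquad\blacksquare$
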